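\documentclass[letterpaper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{{\rm T}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Km}{{\rm Km}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\dla}{\dashleftarrow}

\begin{document}

\title{Isogenous K3 Surfaces and Stable Shioda--Inose Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X$ and $Y$ be complex projective surfaces, each either K3 or abelian. We prove that their rational transcendental lattices are Hodge isometric if and only if, for some holomorphic symplectic manifold $W$, the products $X\times W$ and $Y\times W$ admit symplectic rational maps of the same finite degree onto a common symplectic variety. Every rational Hodge isometry arises in this way. The theorem extends Shioda--Inose structures to all Picard ranks, including rank one. For isometries, it gives a positive answer to the stable form of Shafarevich's question on realizing isogenies of K3 surfaces by rational maps.
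\end{abstract}

\section{Introduction}

Let $X$ be a complex projective surface which is either K3 or abelian. Write $\NS(X)$ for its N\'eron--Severi lattice, $\T(X)$ for its transcendental lattice and $\sigma_X$ for a non-zero holomorphic two-form. If $Y$ is a second such surface, a {\it Hodge similarity} of multiplier $\mu$ is an isomorphism of rational Hodge structures
\begin{equation}
\label{sim}
\psi\colon \T(X)_{\Q}\ \longrightarrow\ \T(Y)_{\Q}
\end{equation}
which multiplies the intersection form by $\mu$. When $\mu=1$, one speaks of a Hodge isometry.

The most direct geometric source of such an isomorphism is a dominant rational map. An instance is the work of Clingher and Doran \cite{CD} on K3 surfaces polarized by ${\rm H}\oplus{\rm E}_8\oplus{\rm E}_7$, where ${\rm H}$ is the hyperbolic plane. These surfaces share their periods with principally polarized abelian surfaces. The coincidence is induced by rational maps of degree two, and it is through these maps that the inverse period map is computed in terms of Siegel modular forms.

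A question of Shafarevich \cite{Sha}, in the form studied by Nikulin \cite{Nik}, asks whether a Hodge isometry (\ref{sim}) of K3 surfaces always comes, up to a scalar, from a chain of dominant rational maps of K3 surfaces pointing in either direction. The classical maps available for the purpose are quotients by symplectic groups and maps respecting genus-one fibrations. A K3 surface of Picard rank one has neither. In this paper we show that the answer is positive for all projective K3 surfaces once one multiplies by an auxiliary symplectic manifold.

We begin with the classical statement that serves as our model.

\begin{theorem}[Morrison \cite{Mor}]
\label{morrison}
Let $X$ be a projective K3 surface and $A$ an abelian surface. The lattices $\T(X)$ and $\T(A)$ are Hodge isometric if and only if there are rational maps of degree two
$$ X\ \dra\ \Km(A)\ \dla\ A $$
which induce an isometry between them.
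\end{theorem}

\noindent Such a diagram is a {\it Shioda--Inose structure}. It forces the Picard rank of $X$ to be at least seventeen.

By a {\it symplectic variety} we mean a normal projective variety $V$, together with a chosen holomorphic symplectic form $\sigma_V$ on its smooth locus which extends holomorphically to a resolution. A product carries the sum of the forms of its factors. An {\it isogeny} is a dominant, generically finite rational map $f\colon V\dra V'$ with $f^*\sigma_{V'}=\sigma_V$. Let $\mathcal W$ be the class of finite products of projective manifolds of ${\rm K3}^{[k]}$-type, with varying $k\geq 1$, equipped with symplectic forms. The empty product is allowed.

\begin{dfn}
A stable Shioda--Inose structure on $(X,\sigma_X)$ and $(Y,\sigma_Y)$ consists of a manifold $W\in\mathcal W$, a symplectic variety $Q$ and two isogenies
\begin{equation}
\label{stable}
\xymatrix{
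X\times W \ar@{-->}[dr]_{f} & & Y\times W \ar@{-->}[dl]^{g}\\
& Q &
}
\end{equation}
The form $\sigma_W$ is the same on both sides.
\end{dfn}

\noindent Our main result is the rational counterpart of Theorem \ref{morrison}. It has no hypothesis on the Picard rank.

\begin{theorem}
\label{main}
Let $X$ and $Y$ be projective surfaces, each either K3 or abelian.
\begin{itemize}
\item[(a)] A stable Shioda--Inose structure induces a unique Hodge similarity $\psi$ with $\psi(\sigma_X)=\sigma_Y$. Its multiplier is $\deg g/\deg f$.
\item[(b)] Every Hodge similarity whose multiplier is a square in $\Q$ is induced by a stable Shioda--Inose structure.
\end{itemize}
In particular, $\T(X)_\Q$ and $\T(Y)_\Q$ are Hodge isometric if and only if there is a diagram $(\ref{stable})$ with $\deg f=\deg g$.
\end{theorem}

\noindent For the surfaces of \cite{CD}, and more generally for all surfaces with the rational periods of an abelian surface, the condition on the multiplier can be dropped.

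\begin{cor}
\label{abeliancase}
If $\T(X)_\Q$ embeds isometrically in $({\rm H}\oplus{\rm H}\oplus{\rm H})_\Q$, then every Hodge similarity $(\ref{sim})$ is induced by a stable Shioda--Inose structure.
\end{cor}

Theorem \ref{main} is deduced from a statement about powers. A {\it chain} of length $\ell$ from $V_0$ to $V_\ell$ is a diagram of isogenies of symplectic varieties
\begin{equation}
\label{chain}
V_0\ \dra\ Q_1\ \dla\ V_1\ \dra\ Q_2\ \dla\ \cdots\ \dra\ Q_\ell\ \dla\ V_\ell
\end{equation}
in which $V_1,\dots,V_{\ell-1}$ belong to $\mathcal W$. The Hilbert scheme $X^{[n]}$ of a K3 surface is given the form for which the natural map $X^n\dra X^{[n]}$ is an isogeny.

\begin{theorem}
\label{powers}
Let $X$ and $Y$ be projective K3 surfaces, let $\psi$ be a Hodge similarity with square multiplier, and set $\sigma_Y=\psi(\sigma_X)$. Let $d$ be a positive integer such that $2d$ is represented by $\NS(X)_\Q$.
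\begin{itemize}
\item[(a)] For $n=d+1$, there is a chain of length at most $24$ from $X^{[n]}$ to $Y^{[n]}$. If $d$ is square-free, all its members can be taken to be manifolds of ${\rm K3}^{[n]}$-type.
\item[(b)] For every $n\geq d^2(d+1)^2$, there is a chain from $X^n$ to $Y^n$.
\end{itemize}
\end{theorem}

\noindent In many cases the common quotient is smooth, as it is in Theorem \ref{morrison}.

\begin{cor}
\label{smoothcase}
In the setting of Theorem $\ref{powers}$, one can choose diagram $(\ref{stable})$ with $\dim Q\leq 96\,(1+d(d+1)^2)$. If $X$ has a polarization of degree two, or has Picard rank at least four, then $Q$ can be chosen smooth and of dimension at most $480$.
\end{cor}

The proof rests on three observations. First, for suitable $n$ the manifold $X^{[n]}$ is birational to a twisted relative Jacobian of a linear system on a K3 surface. All twists of one system map isogenously onto its Jacobian of degree zero, which may be singular. Second, one manifold can be a twisted Jacobian over two different K3 surfaces, and this allows one to move through the whole isogeny class. Third, if singular Jacobians are admitted, the construction applies to two coprime values of $n$. One can then cancel all factors but one.

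We do not settle Shafarevich's question in its original, unstabilized form. Nor do we treat non-square multipliers beyond Corollary \ref{abeliancase}, or the Kuga--Satake correspondence of a general K3 surface.

Let us place these results among earlier ones. Inose \cite{Ino} proved that isogenous K3 surfaces of Picard rank twenty dominate each other. Nikulin \cite{Nik} studied chains of Galois rational maps, and Boissi\`ere, Sarti and Veniani \cite{BSV} showed that a rational map need not yield an isometry. That Hodge isometries are induced by algebraic cycles is due to Mukai \cite{Muk} in large Picard rank and to Buskin \cite{Bus} in general. Huybrechts \cite{HuyM} gave a second proof, by factoring an isometry into reflections and lifting each one to an isometry of twisted Mukai lattices. We use this idea, and Lemma \ref{moves}(a) is a version of his computation. Fibrations of Hilbert schemes by Jacobians were exploited by Hassett and Tschinkel \cite{HT}. The description of Lagrangian fibrations of ${\rm K3}^{[n]}$-type as twisted Jacobians is due to Markman \cite{MarL} and was developed by Huybrechts and Mattei \cite{HM}. Manifolds with two such fibrations are used by Hartlieb and Shah \cite{HS} to construct derived equivalences. As for rational maps of the surfaces themselves, even the existence of a self-map of degree greater than one on a very general K3 surface appears as a problem in the recent list \cite{Open}.

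\section{Twisted Jacobians on a K3 Surface}
\label{jac}

Let $S$ be a projective K3 surface and $D$ a nef divisor class with $D^2=2n-2\geq 2$. Then $|D|\simeq\mathbb P^n$. By Saint-Donat's theorem (see \cite[Chapter 2]{HuyL}), a general curve $C\in|D|$ is of one of two types.
\begin{itemize}
\item[(i)] $C$ is smooth and irreducible, of genus $n$.
\item[(ii)] $C=\Sigma+E_1+\dots+E_n$, where the $E_j$ are distinct smooth fibers of an elliptic fibration and $\Sigma$ is a fixed section.
\end{itemize}
Denote by $C^\flat$ the moving part of $C$. It is $C$ in case (i) and $E_1\sqcup\dots\sqcup E_n$ in case (ii). In both cases $D$ has the same degree $\delta>0$ on every component of $C^\flat$, namely $2n-2$ or $1$. We write $\Pic^0$ for the group of line bundles of degree zero on every component. Restriction identifies $\Pic^0(C)$ with $\Pic^0(C^\flat)$, an abelian variety of dimension $n$. These abelian varieties form an abelian scheme $J^\circ\to U$ over a dense open subset $U\subset|D|$.

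\begin{prop}
\label{J}
The variety $J^\circ$ is birational to a symplectic variety $J(S,D)$. If $D$ is primitive, then $J(S,D)$ can be taken to be a manifold of ${\rm K3}^{[n]}$-type. It can also be taken smooth if $D=2D_0$ with $D_0^2=2$.
\end{prop}

\begin{proof}
In case (ii), the section identifies $\Pic^0(E_j)$ with $E_j$, and one takes $S^{[n]}$. In case (i), $J^\circ$ is open in the moduli space of semistable sheaves with Mukai vector $(0,D,1-n)$, for a generic polarization. This space is irreducible and is a symplectic variety \cite{KLS,PR}. It is of ${\rm K3}^{[n]}$-type when the vector is primitive. When the vector is twice a vector of square two, it has a projective symplectic resolution \cite{OG,LS}.
\end{proof}

\subsection{The Twists}
\label{twists}

We write elements of $H^*(S,\Q)$ as triples $(a,x,c)$, with Mukai square $x^2-2ac$. For $B\in H^2(S,\Q)$, the map
\begin{equation}
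\label{expB}
e^{B}(a,x,c)\ =\ \left(a,\ x+aB,\ c+x\cdot B+\tfrac12\,aB^2\right)
\end{equation}
is an isometry. The {\it twisted Mukai lattice} is
$$\Lambda_B\ =\ e^{-B}H^*(S,\Z)\ \subset\ H^*(S,\Q),$$
with the Hodge structure of weight two whose $(2,0)$-part is spanned by $\sigma_S$. Let $\alpha$ be the Brauer class defined by $B$.

Assume that $v=(0,D,0)$ is a primitive vector of $\Lambda_B$. Choose a locally free $\alpha$-twisted sheaf $G$, of rank $r>0$. After tensoring $G$ with a line bundle, we may assume that $\chi(G,E)\neq0$ for sheaves $E$ of class $v$, so that generic polarizations exist. Let $M=M(S,D,B)$ be the moduli space of $G$-stable $\alpha$-twisted sheaves of class $v$, for such a polarization. We call $M$ a {\it twisted Jacobian} of $(S,D)$. Taking supports gives a morphism $M\to|D|$.

We use the following results of Yoshioka \cite[Theorems 3.16 and 3.19]{Yos}; see also \cite[Section 6]{BM}. The space $M$ is a projective manifold of ${\rm K3}^{[n]}$-type, and the Mukai homomorphism is a Hodge isometry
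$$\theta\colon\ v^\perp\cap\Lambda_B\ \longrightarrow\ H^2(M,\Z).$$
Two values of $\theta$ will be needed, and both are read off from its definition. The class $\pm\theta(0,0,1)$ is the pull-back $\xi$ of the hyperplane class of $|D|$. Next, let $m\colon Z\to M$ be induced by a family $\mathcal E$ of $\alpha$-twisted sheaves on $Z\times S$, with $Z$ smooth, and let $p$ be the projection to $Z$. Fixing the overall sign of $\theta$ appropriately, one has
\begin{equation}
\label{theta}
m^*\theta(\sigma_S)\ =\ \frac1r\ p_*\left(\ch_2(\mathcal E\otimes G^\vee)\cdot\sigma_S\right)\ \in\ H^2(Z,\C).
\end{equation}
The various normalizations of the twisted Chern character differ by algebraic classes on $S$. These do not affect (\ref{theta}), since algebraic classes of positive degree annihilate $\sigma_S$.

\begin{lem}
\label{support}
The support morphism $M\to|D|$ is surjective. A point of $M$ lying over $C\in U$ is an $\alpha$-twisted line bundle on $C$.
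\end{lem}

\begin{proof}
Let $q$ be the Beauville--Bogomolov form and $\omega$ a K\"ahler class on $M$. The class $\xi$ is non-zero and isotropic, so $q(\xi,\omega)\neq0$ by the Hodge index theorem. By the Fujiki relation, $\int\xi^n\omega^n$ is a non-zero multiple of $q(\xi,\omega)^n$. Hence $\xi^n\neq0$, and the morphism is onto.

A stable sheaf with support $C\in U$ is pure and has rank one on each component. It is therefore invertible at the smooth points of $C$. In case (ii), every node disconnects $C$. A sheaf which failed to be invertible at a node would split as a direct sum, contrary to stability.
\end{proof}

\section{Hodge Theory and Mukai Lattices}

\subsection{The Similarity Induced by a Stable Structure}

\begin{proof}[Proof of Theorem $\ref{main}$(a)]
Let $\widetilde Q$ be a projective resolution of $Q$. Let $R\subset H^2(\widetilde Q,\Q)$ be the smallest sub-Hodge structure whose complexification contains $\sigma_Q$. Choose a smooth projective variety mapping birationally to $X\times W$, on which $f$ becomes a morphism to $\widetilde Q$. The classes of $H^2(\widetilde Q,\Q)$ whose pull-back to this variety comes from $X\times W$ form a sub-Hodge structure. Its complexification contains $\sigma_Q$, so it contains $R$. Since $H^1(W)=0$, we may write
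$$f^*t\ =\ t_X+t_W\qquad (t\in R),$$
where $t\mapsto t_X$ and $t\mapsto t_W$ are morphisms of Hodge structures. The first sends $\sigma_Q$ to $\sigma_X$. By the minimality of $R$ and of $\T(X)_\Q$, its image is $\T(X)_\Q$.

In the same way $g^*t=t_Y+t'_W$. The morphism $t\mapsto t_W-t'_W$ kills $\sigma_Q$, and hence vanishes on $R$. If $\dim W=2N$, taking top powers gives
\begin{align*}
\deg f\cdot\int_{\widetilde Q}t^{2N+2}\ &=\ \binom{2N+2}{2}\ t_X^2\ \int_Wt_W^{2N},\\
\deg g\cdot\int_{\widetilde Q}t^{2N+2}\ &=\ \binom{2N+2}{2}\ t_Y^2\ \int_Wt_W^{2N}.
\end{align*}
The polynomial $\int_Wt_W^{2N}$ is not identically zero, as one sees by taking $t=\sigma_Q+\overline\sigma_Q$. Therefore
$$\deg g\cdot t_X^2\ =\ \deg f\cdot t_Y^2$$
as quadratic forms on $R$. Since $\T(X)_\Q$ and $\T(Y)_\Q$ are non-degenerate, the radical of this form is the kernel of $t\mapsto t_X$ and also the kernel of $t\mapsto t_Y$. Thus $\psi(t_X)=t_Y$ defines a Hodge similarity with the stated properties. It is unique because a morphism of Hodge structures on $\T(X)_\Q$ is determined by the image of $\sigma_X$.
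\end{proof}

\subsection{The Torelli Theorem}

A twisted Jacobian comes with a triple $(\Lambda_B,v,\theta)$. So does the Hilbert scheme $X^{[n]}$ of a K3 surface, for $n\geq2$. Its lattice is $H^*(X,\Z)$, its vector is $(1,0,1-n)$, and $\theta(\sigma_X)$ is the natural symplectic form, up to sign.

\begin{theorem}[Verbitsky, Markman]
\label{torelli}
Let $M_1$ and $M_2$ be twisted Jacobians or Hilbert schemes, with triples $(\Lambda_i,v_i,\theta_i)$. Let $\gamma\colon\Lambda_1\to\Lambda_2$ be a Hodge isometry with $\gamma(v_1)=v_2$, and let $\sigma$ span $\Lambda_1^{2,0}$. Then there is a birational map $u\colon M_1\dra M_2$ with
$$u^*\theta_2(\gamma\sigma)\ =\ \pm\,\theta_1(\sigma).$$
\end{theorem}

\noindent This form of the theorem is extracted from \cite{MarS} as follows. The embeddings $\theta_i^{-1}$ are Markman's natural extensions of $H^2(M_i,\Z)$; see \cite[Section 9]{MarS} and, for twisted sheaves, \cite[Section 4]{HuyC}. One of the two isometries $\pm\theta_2\gamma\theta_1^{-1}$ preserves orientation, and is then a parallel transport operator \cite[Theorem 9.8]{MarS}. By \cite[Theorem 1.6]{MarS}, it differs from the action of a birational map by reflections in divisor classes. These reflections fix the symplectic form.

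\subsection{Lattices and Their Shadows}
\label{shadows}

Let $\mathcal V_0$ be a rational quadratic space isometric to the second cohomology of a K3 surface. Fix $\sigma\in\mathcal V_0\otimes\C$ with $\sigma^2=0$ and $\sigma\cdot\overline\sigma>0$. Fix also $D\in\mathcal V_0$ with $D\cdot\sigma=0$ and $D^2=2n-2\geq2$. Set
\begin{equation}
\label{space}
\mathcal V\ =\ \Q\oplus\mathcal V_0\oplus\Q,\qquad v\ =\ (0,D,0),
\end{equation}
and give $\mathcal V$ the Mukai form.

Denote by $\mathcal L$ the set of even unimodular lattices of rank $22$ in $\mathcal V_0$ which contain $D$. We do not require $D$ to be primitive. By the surjectivity of the period map, each $L\in\mathcal L$ can be identified with $H^2(S_L,\Z)$, for a K3 surface $S_L$ on which $\sigma$ is a holomorphic form. The class $D$ is algebraic of positive square, so $S_L$ is projective. Modifying the identification by a sign and an element of the Weyl group, we arrange that $D$ is nef. We fix these choices and put $J_L=J(S_L,D)$.

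\begin{dfn}
An admissible lattice is an even unimodular lattice $\Lambda\subset\mathcal V$ of rank $24$ containing $v$ as a primitive vector. Its two shadows are
\begin{align*}
\Lambda^+\ &=\ \{\,x\in\mathcal V_0\ |\ (0,x,c)\in\Lambda\ \text{for some}\ c\in\Q\,\},\\
\Lambda^-\ &=\ \{\,x\in\mathcal V_0\ |\ (a,x,0)\in\Lambda\ \text{for some}\ a\in\Q\,\}.
\end{align*}
A model of $\Lambda$ is a twisted Jacobian or Hilbert scheme $M$, with triple $(\Lambda_M,v_M,\theta)$, equipped with a form $\lambda\,\theta(\gamma\sigma)$. Here $\lambda\in\Q^*$, and $\gamma\colon\Lambda\to\Lambda_M$ is a Hodge isometry taking $v$ to $v_M$.
\end{dfn}

\begin{lem}
\label{model}
Let $\Lambda$ be admissible and let $L$ be one of its shadows. Then $L\in\mathcal L$. Moreover, every model of $\Lambda$ is birational to a twisted Jacobian of $(S_L,D)$, by a map taking its form to a non-zero rational multiple of $\theta(\sigma)$.
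\end{lem}

\begin{proof}
The maps $(a,x,c)\mapsto(c,x,a)$ and $(a,x,c)\mapsto(\lambda a,x,\lambda^{-1}c)$ are isometries of $\mathcal V$ which fix $\sigma$ and $v$. Applying them, we may assume that $L=\Lambda^+$ and that $(0,0,1)$ is a primitive vector of $\Lambda$.

By unimodularity, $\Lambda$ contains a vector with first coordinate $1$. Since $\Lambda$ is even, adding an integral multiple of $(0,0,1)$ makes this vector isotropic. It is then $e^{-B}(1,0,0)$ for some $B\in\mathcal V_0$. The lattice $e^B\Lambda$ contains the hyperbolic plane spanned by $(1,0,0)$ and $(0,0,1)$, which splits off. By (\ref{expB}) one has $(e^B\Lambda)^+=\Lambda^+$, and so
$$e^B\Lambda\ =\ \Z\oplus L\oplus\Z.$$
Thus $L\in\mathcal L$, and $\Lambda$ is the twisted Mukai lattice $\Lambda_B$ of $S_L$. Now apply Theorem \ref{torelli} to the given model and to $M(S_L,D,B)$.
\end{proof}

\noindent The proof also shows that every admissible lattice has a model.

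\section{A Geometric Isogeny of Twisted Jacobians}

We return to a pair $(S,D)$ as in Section \ref{jac}. The point of the next statement is the exact control of the symplectic forms.

\begin{prop}
\label{isogeny}
Let $M_1$ and $M_2$ be twisted Jacobians of $(S,D)$, and let $\lambda_1,\lambda_2\in\Q^*$. For a suitable symplectic form on $J(S,D)$, there are isogenies
$$\left(M_1,\ \lambda_1\theta_1(\sigma_S)\right)\ \dra\ J(S,D)\ \dla\ \left(M_2,\ \lambda_2\theta_2(\sigma_S)\right).$$
\end{prop}

\begin{proof}
{\it The map.} Consider first a single twisted Jacobian $M$, with $G$ and $r$ as in Section \ref{twists}. Let $M^\circ$ be its part over $U$. If $E\in M^\circ$ has support $C$, then $E\otimes G^\vee$ is an untwisted vector bundle of rank $r$ on $C$, by Lemma \ref{support}. Let $e_j$ be its degree on a component $C_j$ of $C^\flat$. Define $N(E)\in\Pic^0(C^\flat)$ by
\begin{equation}
\label{N}
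N(E)|_{C_j}\ =\ \det\left(E\otimes G^\vee|_{C_j}\right)^{\otimes\delta}\otimes\mathcal O_{C_j}(-e_jD).
\end{equation}
The construction works in families, and gives a morphism $N\colon M^\circ\to J^\circ$ over $U$.

Only finitely many multidegrees occur among the points of $M$ over $C$. Two points with the same multidegree differ by some $P\in\Pic^0(C)$, and
$$N(E\otimes P)\ =\ N(E)\otimes P^{\otimes r\delta}.$$
So $N$ has finite fibers. Both $M^\circ$ and $J^\circ$ are irreducible of dimension $2n$, and therefore $N$ is dominant.

\medskip
\noindent{\it The form.} Let $m\colon Z\to M^\circ$ be induced by a family $\mathcal E$, with $Z$ smooth. Let $i\colon\mathcal C\hookrightarrow Z\times S$ be the family of supports. Assume that the components of the fibers are defined over $Z$, so that the moving part of $\mathcal C$ is a disjoint union of smooth families $\pi_j\colon\mathcal C_j\to Z$ of connected curves. Write $\mathcal E\otimes G^\vee=i_*\mathcal F$, with $\mathcal F$ locally free of rank $r$ on $\mathcal C$. Riemann--Roch for the embedding of a Cartier divisor gives
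$$\ch_2(i_*\mathcal F)\ =\ i_*\left(c_1(\mathcal F)\cap[\mathcal C]\right)-\frac r2\,[\mathcal C]^2.$$
We substitute this in (\ref{theta}). One has $[\mathcal C]=D+m^*\xi$ and $D\cdot\sigma_S=0$, so $p_*([\mathcal C]^2\cdot\sigma_S)=0$. In case (ii), the component $Z\times\Sigma$ contributes nothing, since $\sigma_S$ restricts to zero on $\Sigma$. The twist by $D$ in (\ref{N}) does not contribute either, again because $D\cdot\sigma_S=0$. If $\mathcal N_j$ denotes the line bundle on $\mathcal C_j$ given by (\ref{N}), we obtain
\begin{equation}
\label{linear}
r\delta\cdot m^*\theta(\sigma_S)\ =\ \sum_j\ \pi_{j*}\left(c_1(\mathcal N_j)\cdot\sigma_S\right)\ \in\ H^2(Z,\C).
\end{equation}

\medskip
\noindent{\it Comparison.} Now take $M_1$ and $M_2$, with ranks $r_1,r_2$ and maps $N_1,N_2$. Choose non-zero integers $k_1,k_2$ with
$$k_1r_1/\lambda_1\ =\ k_2r_2/\lambda_2,$$
and let $f_i\colon M_i^\circ\to J^\circ$ be $N_i$ followed by fiberwise multiplication by $k_i$. Both maps are dominant and generically finite. Hence there is a smooth irreducible variety $Z$ with dominant, generically finite maps $m_i\colon Z\to M_i^\circ$ such that $f_1m_1=f_2m_2$.

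After a finite extension of the function field of $Z$, and after shrinking $Z$, both maps $m_i$ satisfy the assumptions of the previous step. The line bundles $\mathcal N_{1,j}^{\otimes k_1}$ and $\mathcal N_{2,j}^{\otimes k_2}$ are isomorphic on every fiber of $\pi_j$. Shrinking $Z$ once more, we may assume that they are isomorphic. Then (\ref{linear}) yields
\begin{equation}
\label{agree}
\lambda_1\,m_1^*\theta_1(\sigma_S)\ =\ \lambda_2\,m_2^*\theta_2(\sigma_S)
\end{equation}
in $H^2(Z,\C)$. Both sides are classes of holomorphic two-forms on a smooth compactification $\overline Z$. The map $H^0(\overline Z,\Omega^2)\to H^2(Z,\C)$ is injective, because the kernel of restriction on $H^2$ is spanned by divisor classes. So (\ref{agree}) is an equality of forms.

Let $\sigma_J$ be a symplectic form on $J(S,D)$. It extends to a resolution, so $f_i^*\sigma_J$ is a non-zero holomorphic two-form on $M_i$. Since $h^{2,0}(M_i)=1$, we have $f_i^*\sigma_J=\kappa_i\lambda_i\theta_i(\sigma_S)$ with $\kappa_i\in\C^*$. Pulling back to $Z$ and using (\ref{agree}) gives $\kappa_1=\kappa_2$. For the form $\kappa_1^{-1}\sigma_J$, both $f_1$ and $f_2$ are isogenies.
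\end{proof}

\noindent Together with Lemma \ref{model}, this gives:

\begin{cor}
\label{link}
Suppose that two admissible lattices have a common shadow $L$, and let $M$ and $M'$ be models of them. Then there are isogenies $M\dra J_L\dla M'$, for a suitable form on $J_L$.
\end{cor}

\section{A Lattice Computation: Proof of Theorem \ref{powers}}

\subsection{Moving Between Shadows}

We keep the notation of Section \ref{shadows}.

\begin{lem}
\label{moves}
Let $L\in\mathcal L$.
\begin{itemize}
\item[(a)] Assume that $D$ is primitive in $L$. Let $s$ be the reflection of $\mathcal V_0$ in a non-isotropic vector orthogonal to $D$. Then $L$ and $s(L)$ are the two shadows of an admissible lattice.
\item[(b)] In any case, there is an admissible lattice $\Lambda$ such that $\Lambda^+=L$ and $D$ is primitive in $\Lambda^-$.
\end{itemize}
\end{lem}

\begin{proof}
For $B\in\mathcal V_0$, set $\Lambda=e^{-B}(\Z\oplus L\oplus\Z)$. One has $v=e^{-B}(0,D,B\cdot D)$. Thus $\Lambda$ is admissible exactly when $(D,B\cdot D)$ is a primitive vector of $L\oplus\Z$. By (\ref{expB}), $\Lambda^+=L$ and
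\begin{equation}
\label{minus}
\Lambda^-\ =\ \left\{\,x-aB\ \middle|\ x\in L,\ \ a\in\Z,\ \ x\cdot B-\tfrac12\,aB^2\in\Z\,\right\}.
\end{equation}

(a) Let $s$ be the reflection in $b\in L$, with $b^2=2\nu\neq0$, and take $B=b/\nu$. Then $B\cdot D=0$, so $\Lambda$ is admissible. As $B^2/2=1/\nu$, the condition in (\ref{minus}) says that $a=x\cdot b-\nu c$ for some $c\in\Z$. In that case
$$x-aB\ =\ x-\frac{x\cdot b}{\nu}\,b+cb\ =\ s(x-cb).$$
Hence $\Lambda^-=s(L)$.

(b) Write $D=kD_0$, with $D_0$ primitive in $L$ and $D_0^2=2\nu$. Any two primitive vectors of the same square in the K3 lattice are equivalent under its isometry group \cite[Chapter 14]{HuyL}. So there is an orthogonal decomposition $L=\langle e_1,e_2\rangle\oplus K$, with $e_1^2=e_2^2=0$, $e_1\cdot e_2=1$ and $D_0=e_1+\nu e_2$. Take $B=e_2/k$. Then $B\cdot D=1$, so $\Lambda$ is admissible. By (\ref{minus}),
$$\Lambda^-\ =\ \langle\,ke_1,\ e_2/k\,\rangle\oplus K.$$
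The vector $D=ke_1+\nu k^2(e_2/k)$ is primitive in this lattice.
\end{proof}

\begin{prop}
\label{connected}
Let $\Lambda$ and $\Lambda'$ be admissible lattices. There are admissible lattices $\Lambda=\Lambda_0,\Lambda_1,\dots,\Lambda_\ell=\Lambda'$, with $\ell\leq24$, such that any two consecutive ones have a common shadow.
\end{prop}

\begin{proof}
Apply Lemma \ref{moves}(b) to a shadow of $\Lambda$ and to a shadow of $\Lambda'$. This gives two admissible lattices, whose second shadows $L$ and $L'$ contain $D$ as a primitive vector. By the equivalence of primitive vectors, there is an isometry $L\to L'$ fixing $D$. It extends to an isometry of $\mathcal V_0$.

The orthogonal complement of $D$ in $\mathcal V_0$ has dimension $21$. By the Cartan--Dieudonn\'e theorem, our isometry is a product $s_j\cdots s_1$ of $j\leq21$ reflections in vectors orthogonal to $D$. The vector $D$ is primitive in each of the lattices
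$$L,\quad s_1(L),\quad s_2s_1(L),\quad\dots,\quad s_j\cdots s_1(L)=L'.$$
By Lemma \ref{moves}(a), each consecutive pair is the pair of shadows of an admissible lattice. We have inserted $j+2$ lattices between $\Lambda$ and $\Lambda'$, so $\ell=j+3\leq24$.
\end{proof}

\subsection{Hilbert Schemes and Powers}

\begin{proof}[Proof of Theorem $\ref{powers}$]
(a) Write $\psi=\lambda\varphi$, with $\lambda\in\Q^*$ and $\varphi$ a Hodge isometry. Take
$$\mathcal V=H^*(X,\Q),\qquad\sigma=\sigma_X,\qquad v=(1,0,-d).$$
Choose $h\in\NS(X)_\Q$ with $h^2=2d$. The vectors $(1,h,d)$ and $(1,-h,d)$ are isotropic and orthogonal to $v$ and $\sigma$. Their product is $-4d$, so they span a rational hyperbolic plane. Let $\mathcal V_0$ be its orthogonal complement. By Witt cancellation $\mathcal V_0$ is isometric to $H^2(X,\Q)$. It contains $v$, and its complexification contains $\sigma$. With respect to this new decomposition we are in the situation (\ref{space}), with $D^2=2d$.

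The lattice $\Lambda=H^*(X,\Z)$ is admissible, and $X^{[n]}$ is a model of it. By Witt's theorem, $\varphi$ extends to an isometry
$$\Phi\colon H^*(X,\Q)\ \longrightarrow\ H^*(Y,\Q)$$
taking $v$ to the vector $(1,0,-d)$ of $Y$. The lattice $\Lambda'=\Phi^{-1}H^*(Y,\Z)$ is admissible. Since $\sigma_Y=\lambda\Phi(\sigma)$, the Hilbert scheme $Y^{[n]}$ with its natural form is a model of $\Lambda'$.

Choose lattices $\Lambda_i$ as in Proposition \ref{connected}, and a model $V_i$ of each, with $V_0=X^{[n]}$ and $V_\ell=Y^{[n]}$. Corollary \ref{link} provides a chain (\ref{chain}) in which each $Q_i$ is of the form $J_L$. If $d$ is square-free, then $D$ is primitive in every even lattice containing it. Each $J_L$ is then of ${\rm K3}^{[n]}$-type, by Proposition \ref{J}.

(b) The hypothesis on $d$ also holds for $d(d+1)^2$. Put
\begin{equation}
\label{n12}
n_1\ =\ d+1,\qquad n_2\ =\ 1+d(d+1)^2\ =\ 1+d(d+1)\,n_1.
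\end{equation}
Composing the chains of part (a) with the maps $X^{n_i}\dra X^{[n_i]}$ and $Y^{n_i}\dra Y^{[n_i]}$, we get chains of length at most $24$ from $X^{n_i}$ to $Y^{n_i}$.

The product of a chain with a member of $\mathcal W$ is a chain. Two chains can be concatenated at a common end belonging to $\mathcal W$. Hence the set of $n$ for which $X^n$ and $Y^n$ are joined by a chain is closed under addition. It contains the coprime integers $n_1$ and $n_2$, and therefore every $n\geq(n_1-1)(n_2-1)=d^2(d+1)^2$.
\end{proof}

\section{Cancellation: Proof of Theorem \ref{main}(b)}

\begin{lem}
\label{fold}
Suppose that, for some $W_0\in\mathcal W$, there is a chain $(\ref{chain})$ from $X\times W_0$ to $Y\times W_0$. Then $X$ and $Y$ have a stable Shioda--Inose structure with $Q=Q_1\times\dots\times Q_\ell$.
\end{lem}

\begin{proof}
Take the product of all the arrows of (\ref{chain}) pointing to the right, and the product of all those pointing to the left. These are isogenies
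$$V_0\times V_1\times\dots\times V_{\ell-1}\ \dra\ Q\ \dla\ V_1\times\dots\times V_{\ell-1}\times V_\ell.$$
With $W=W_0\times V_1\times\dots\times V_{\ell-1}$, the two sources are $X\times W$ and $Y\times W$.
\end{proof}

\begin{rem}
\label{compose}
Stable Shioda--Inose structures can be composed along a K3 surface $S$. Indeed, structures on $X,S$ and on $S,Y$, with auxiliary manifolds $W_1$ and $W_2$, give a chain of length two from $X\times W_1\times W_2$ to $Y\times W_1\times W_2$. Its middle term is $S\times W_1\times W_2$, and Lemma $\ref{fold}$ applies.
\end{rem}

\begin{proof}[Proof of Theorem $\ref{main}$(b)]
Set $\sigma_Y=\psi(\sigma_X)$. By part (a), any stable structure on $(X,\sigma_X)$ and $(Y,\sigma_Y)$ induces $\psi$. It suffices to construct one.

Assume first that $X$ and $Y$ are K3 surfaces. Let $2d$ be a positive even integer represented by $\NS(X)_\Q$, for example the degree of a polarization. Let $n_1$ and $n_2$ be as in (\ref{n12}). The $d(d+1)$-th power of the chain from $X^{n_1}$ to $Y^{n_1}$ joins $X^{n_2-1}$ to $Y^{n_2-1}$. Reverse it and multiply it by $Y$. Together with the chain from $X^{n_2}$ to $Y^{n_2}$, this joins in succession
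$$X\times X^{n_2-1},\qquad Y\times Y^{n_2-1},\qquad Y\times X^{n_2-1}.$$
Lemma \ref{fold}, with $W_0=X^{n_2-1}$, gives the required structure.

If $X$ is abelian, choose an isogeny of abelian surfaces $X\to A$ of degree two. The form $\sigma_X$ descends along the degree-four map $X\dra\Km(A)$. This map, together with the identity of $\Km(A)$, is a stable structure on $X$ and $\Km(A)$ with $W$ a point. Its multiplier is $1/4$, a square. By Remark \ref{compose}, we may therefore replace $X$ by the K3 surface $\Km(A)$. The same applies to $Y$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{smoothcase}$]
The chain just used for K3 surfaces has length at most $48$, and its members have dimension $2n_2$. So $\dim Q\leq96\,n_2$.

If $X$ has a polarization of degree two, one can take $d=1$. The same holds if the Picard rank is at least four. In that case $\NS(X)_\Q\oplus\langle-2\rangle$ is isotropic by Meyer's theorem, so $\NS(X)_\Q$ represents $2$. For $d=1$ we have $n_1=2$ and $n_2=5$. The factors of $Q$ are copies of $Y$ and varieties $J(S,D)$ with $D^2=2$ or $D^2=8$. Such a class $D$ is either primitive or twice a class of square two. By Proposition \ref{J}, all the factors can be taken smooth.
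\end{proof}

\begin{proof}[Proof of Corollary $\ref{abeliancase}$]
By the surjectivity of the period map for two-dimensional tori \cite{Shi}, there is a torus $A$ with a Hodge isometry $\T(A)_\Q\simeq\T(X)_\Q$. It is projective, since the orthogonal complement of $\T(A)$ contains a vector of positive square.

The multiplier $\mu$ of $\psi$ is positive. Choose a positive integer $k$ such that $\mu/k$ is a rational square. Choose isogenies of abelian surfaces $A\to A_0$ of degree two and $A_1\to A_0$ of degree $k$. They induce rational maps $A\dra\Km(A_0)$ and $\Km(A_1)\dra\Km(A_0)$, of degrees $4$ and $k$. Accordingly, $\psi$ factors as
$$\T(X)_\Q\ \longrightarrow\ \T(\Km(A_0))_\Q\ \longrightarrow\ \T(\Km(A_1))_\Q\ \longrightarrow\ \T(Y)_\Q,$$
with multipliers $1/4$, $k$ and $4\mu/k$. The middle arrow is induced by a rational map. The outer two are induced by stable structures, by Theorem \ref{main}(b). Remark \ref{compose} completes the proof.
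\end{proof}

\end{document}
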